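# Matrices coupled in a tree. Eigenvalue correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which trees of coupled complex hermitian $n\times n$ matrices the eigenvalue correlation functions have a formula of determinantal type. If a condition of Dynkin type holds at every vertex, they are all given by one determinant with matrix entries whose size does not depend on $n$. In the borderline cases one must also extract a coefficient in a fugacity. For every other tree, with generic couplings, no algebraic formula with polynomially many parameters holds for all potentials.

## 1. Introduction

The eigenvalues of a hermitian matrix with density proportional to $\exp[-{\rm tr}\,V(A)]$ have determinantal correlation functions [1]. Several matrices with couplings $\exp[c\,{\rm tr}(MM')]$ define a graph, with a vertex for each matrix and an edge for each coupling. On a tree, the formula of Harish-Chandra, Itzykson and Zuber [2] makes the joint eigenvalue density explicit. Eynard and Mehta [3] treated the simplest tree, the chain, and showed that its correlation functions are again determinants. We consider the same problem on an arbitrary tree.

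Our tree consists of *observed* matrices $A_1,\dots,A_p$, which form a subtree, and possibly of further *leaves* $B_a$. Each leaf is joined to one $A_j$ and is integrated out. The density is $Z^{-1}e^{-W}$, with

$$W={\rm tr}\Big[\sum_j V_j(A_j)+\sum_a U_a(B_a)-\sum_{{\rm edges}\ e=MM'}c_e\,MM'\Big].\tag{1.1}$$

The $V_j$ are real polynomials of even degree with positive leading coefficient, and the $c_e$ are real and non-zero. The polynomial $U_a$ has degree $d_a+1\ge3$, and we call $d_a$ the *order* of the leaf. (A Gaussian leaf would only modify $V_j$.) To include odd degrees we allow $U_a$, and hence the density, to be complex. We assume that $Z\neq0$ and that, for some $\gamma>0$ and in every size,

$${\rm Re}\,W\ \ge\ \gamma\sum_M{\rm tr}\,M^2-C.\tag{1.2}$$

Let $F$ be the joint density of the eigenvalues ${\bf x}_j=(x_{j1},\dots,x_{jn})$ of the $A_j$. The correlation functions are

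$$R_{k_1,\dots,k_p}=\int F({\bf x}_1;\dots;{\bf x}_p)\prod_{j=1}^p\Big[\frac{n!}{(n-k_j)!}\prod_{r>k_j}dx_{jr}\Big].\tag{1.3}$$

The answer is governed by the numbers

$$\kappa_j=\#\{\text{observed neighbours of }A_j\}+\sum_{B_a\text{ joined to }A_j}\Big(1-\frac1{d_a}\Big).\tag{1.4}$$

We call the tree *tame* if every $\kappa_j\le2$, and *wild* otherwise. Theorem 1 gives the correlation functions of all tame trees and contains the theorem of [3]. Theorem 2 shows that nothing of the kind exists for wild trees.

The theorem of [3] has been extended to abstract chains of determinants and to chains ending in a Pfaffian; see Borodin and Rains [4]. Trees with branch points have been studied at large $n$, notably as Potts models [5], and at weak coupling [6]. We know of no published formula for their correlation functions at finite $n$ with general potentials, and of no theorem excluding one.

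Several ideas used below come from elsewhere. Vertex operators solve the ADE matrix models of [7], whose couplings differ from (1.1). Cyclic trace formulas for Lie algebra correlators, and tau functions that are fractional powers of determinants, appear in [8]. The bordered determinant in the proof of theorem 1 follows [4]. Lower bounds by counting algebraically independent quantities are a method of complexity theory [9].

Section 2 states the two theorems and section 3 proves them.

## 2. General correlation function

Let $X$ be the disjoint union of $p$ real lines, called levels, and put $w(x)=e^{-V_j(x)}$ on level $j$. We write (1.3) as $R(x_1,\dots,x_m)$, with $x_i\in X$ and $m=k_1+\dots+k_p$.

For an $m\times m$ array of square matrices $K_{ij}$ define

$${\rm Det}_\ell[K_{ij}]=\sum_{\sigma\in S_m}{\rm sgn}(\sigma)\prod_{\text{cycles }(i_1\dots i_k)\text{ of }\sigma}\frac1\ell\,{\rm tr}\big(K_{i_1i_2}K_{i_2i_3}\cdots K_{i_ki_1}\big).\tag{2.1}$$

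For $\ell=1$ and scalar entries this is the determinant. For $\ell=2$ and a self-dual array of $2\times2$ blocks it is Dyson's quaternion determinant [1], which is a Pfaffian.

To a leaf $B_a$ with coupling $c_a$ we attach, for $1\le s\le d_a$,

$$f_{as}(x)=\int y^{s-1}e^{-U_a(y)+c_axy}\,dy,\qquad \nu_{as}=\#\{1\le k\le n:\ k\equiv s \bmod d_a\}.\tag{2.2}$$

By (1.4), the tame trees are of two kinds. For each kind we define an integer $\ell$, two $N\times N$ matrices $E(x)$ and $L(x,y)$, a matrix $a(x)$ with $N$ columns, and a matrix $b(x)$ with $N$ rows.

**Case I.** The $A_j$ form a chain. Each of its two ends carries no leaf, one leaf, or a *fork*, meaning two leaves of order 2. For $p=1$ both ends are at $A_1$.

An end determines a column $g(x)$ and a function $\varepsilon(x,y)$, both set to zero off its level:

- With no leaf, $g=(x^k)_{0\le k<n}$ and $\varepsilon=0$.
- With one leaf, $g=(x^kf_{as})_{1\le s\le d_a,\,0\le k<\nu_{as}}$ and $\varepsilon=0$.
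- With a fork whose functions are $f_s$ and $\tilde f_s$, the column $g$ is empty for even $n$ and equals $f_1\tilde f_1$ for odd $n$, and

$$\varepsilon(x,y)=\frac{[f_1(x)f_2(y)-f_2(x)f_1(y)]\,[\tilde f_1(x)\tilde f_2(y)-\tilde f_2(x)\tilde f_1(y)]}{x-y}.\tag{2.3}$$

Use the subscripts $-$ and $+$ for the ends at $A_1$ and $A_p$. Put $\omega(x,y)=e^{c_jxy}$ if $x$ is on level $j$ and $y$ is on level $j+1$, where $c_j$ couples these levels, and $\omega=0$ otherwise. Take $\ell=N=2$, $E=1$ and

$$L(x,y)=\begin{pmatrix}\omega(x,y)&\varepsilon_+(x,y)\\-\varepsilon_-(x,y)&\omega(y,x)\end{pmatrix},\quad a=\begin{pmatrix}g_-&0\\0&g_+\end{pmatrix},\quad b=Ja^T,\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{2.4}$$

**Case II.** Here $p=1$ and there are three leaves, as in the table. We use the representation $\rho$ of dimension $N$ of the Lie algebra $\mathfrak g$. The number $\ell$ is its index: ${\rm tr}\,\rho(e)\rho(e')=\ell\,(e,e')$ when roots have norm 2.

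| orders, $\kappa_1<2$ | orders, $\kappa_1=2$ | $\mathfrak g$ | $N$ | $\ell$ |
|---|---|---|---|---|
| (2,3,3) | (3,3,3) | $E_6$ | 27 | 6 |
| (2,3,4) | (2,4,4) | $E_7$ | 56 | 12 |
| (2,3,5) | (2,3,6) | $E_8$ | 248 | 60 |

The following lattice will be needed for any number $q$ of orders $d_1,\dots,d_q$. Let $\Lambda$ consist of the integer arrays $\lambda=(\lambda_{as})$, $1\le s\le d_a$, for which $|\lambda|:=\sum_s\lambda_{as}$ does not depend on $a$. Put

$$(\lambda,\lambda')=\sum_{a,s}\lambda_{as}\lambda'_{as}-(q-2)\,|\lambda|\,|\lambda'|.\tag{2.5}$$

The array $\nu$ of (2.2) lies in $\Lambda$, with $|\nu|=n$. For ${\bf s}=(s_1,\dots,s_q)$, let $\beta_{\bf s}$ have entries 1 at the places $(a,s_a)$ and 0 elsewhere. Let $\alpha_0=\beta_{(1,\dots,1)}$, and let $\alpha_{ak}$ have $+1$ at $(a,k+1)$ and $-1$ at $(a,k)$.

The vectors $\alpha_0,\alpha_{ak}$ are a basis of $\Lambda$. Their Gram matrix is the Cartan matrix of the star whose arms have $d_1,\dots,d_q$ vertices, centre included. For the first column of the table, $\Lambda$ is the root lattice of $\mathfrak g$. For the second, the star is the affine diagram, and the root lattice is the quotient of $\Lambda$ by its radical $\mathbb Z\delta$, where $|\delta|>0$.

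Choose non-zero root vectors $e_0,e_{ak}\in\mathfrak g$ for $\alpha_0,\alpha_{ak}$. Obtain $e_{\bf s}$ from $e_0$ by applying ${\rm ad}\,e_{a1},\dots,{\rm ad}\,e_{a,s_a-1}$ in turn, for each $a$. Put

$$E(x)=\sum_{\bf s}f_{1s_1}(x)f_{2s_2}(x)f_{3s_3}(x)\,\rho(e_{\bf s}),\qquad L(x,y)=\frac1{x-y},\qquad L(x,x):=0.\tag{2.6}$$

Let $v_1,\dots,v_N$ be a basis of weight vectors of $\rho$, with weights $\mu_i$ and dual basis $v_i^*$. The rows of $a(x)$ are the $x^kv_i^*$ with $0\le k<(\nu,\mu_i)$. The columns of $b(x)$ are the $x^kv_i$ with $0\le k<-(\nu,\mu_i)$. They are equal in number because $\sum_i\mu_i=0$.

**The kernel.** In both cases let $u$ be a formal variable, write $d\mu=u\,w(\xi)\,d\xi$ on $X$, and put

$$\langle f,g\rangle=\sum_{k\ge1}\int f(\xi_1)E(\xi_1)L(\xi_1,\xi_2)E(\xi_2)\cdots L(\xi_{k-1},\xi_k)E(\xi_k)g(\xi_k)\prod_i d\mu(\xi_i),\tag{2.7}$$

$$T=\sum_{k\ge2}\frac1k\int{\rm tr}\big[E(\xi_1)L(\xi_1,\xi_2)\cdots E(\xi_k)L(\xi_k,\xi_1)\big]\prod_i d\mu(\xi_i).\tag{2.8}$$

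In case II each integrand is first symmetrized in the $\xi_i$, and the real axis is indented to pass below $x_1,\dots,x_m$. Now define

$$M=\langle a,b\rangle,\qquad P(y)=a(y)+\langle a,L(\cdot,y)\rangle,\qquad Q(x)=b(x)+\langle L(x,\cdot),b\rangle,$$

$$G(x,y)=L(x,y)+\langle L(x,\cdot),L(\cdot,y)\rangle,$$

$$K(x,y)=u\,w(x)E(x)\big[Q(x)M^{-1}P(y)-G(x,y)\big].\tag{2.9}$$

If $a$ and $b$ are empty, the first term of (2.9) is absent and $\det M=1$.

**Theorem 1.** *Let the tree be tame. Then $e^{-T}\det M=\Xi(u)^\ell$ for a power series $\Xi$ whose coefficient $[u^{np}]\,\Xi$ is non-zero. For distinct points $x_1,\dots,x_m\in X$,*

$$R(x_1,\dots,x_m)=\frac{[u^{np}]\ \big(\Xi(u)\,{\rm Det}_\ell[K(x_i,x_j)]\big)}{[u^{np}]\ \Xi(u)}.\tag{2.10}$$

*In case I with at most one fork, and in case II with $\kappa_1<2$, the sums (2.7) terminate, $\Xi$ is a monomial, and*

$$R(x_1,\dots,x_m)={\rm Det}_\ell\big[K(x_i,x_j)\big]\Big|_{u=1}.\tag{2.11}$$

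Without forks, case I gives a diagonal $K$. Up to the placing of the weights $w$, its two entries are the kernel of [3] and its transpose, so (2.11) is the theorem of Eynard and Mehta. With forks, $Q=JP^T$ and $M^T=-M$, the kernel is self-dual, and ${\rm Det}_2$ is a Pfaffian.

The $q$-state Potts model on random triangulations is a Gaussian matrix with $q$ cubic leaves, and it is tame for $q\le4$. If all potentials are real, the only tame tree with a branch point is the star with three quartic leaves. For this star and $n$ divisible by 3, one has $\nu\in\mathbb Z\delta$, so that $K=-u\,w\,E\,G$ and $\Xi=e^{-T/6}$.

One closed path is also covered. Take a triangle $A,B,\tilde B$ whose three couplings have a positive product. It arises by integrating out a Gaussian matrix joined to all three. Hence $A$ has Pfaffian correlations, for any potential, when $B$ and $\tilde B$ are cubic.

To state the converse, fix the tree, the $U_a$ and the couplings. Assign $m$ points to levels, and consider the $2^m$ numbers $R(x_S)$, $S\subset\{1,\dots,m\}$, as functions of the points and of the potentials $V_j$. Let $\Theta(n,m)$ be the largest number of them that are algebraically independent, maximized over the assignments. Equivalently, it is the dimension of the Zariski closure of the set of vectors $(R(x_S))_S$.

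**Theorem 2.** *For a tame tree, $\Theta(n,m)\le C\,n\,m^3$. For a wild tree and almost all values of the leaf couplings $c_a$, there are $\gamma>0$ and infinitely many pairs $n\le m$ with*

$$\Theta(n,m)\ \ge\ \exp\big(\gamma\,m^{1/4}\big).\tag{2.12}$$

Suppose that all the $R(x_S)$ are fixed rational functions of $k$ quantities, which may depend in any way on the potentials and the points. Then $\Theta\le k$. So for a wild tree there is no determinant, Pfaffian or formula like (2.10), whatever the kernel, even if its blocks grow polynomially with $n$. Hyperdeterminants and hyperpfaffians of fixed order are excluded too. When every matrix is observed, no genericity is needed, and the chain is the only tree with such a formula.

## 3. Proofs

Theorem 1 rests on lemmas 1 and 2, and the lower bound (2.12) on lemmas 3 and 4. Write $\Delta$ for the Vandermonde determinant, $t^S=\prod_{i\in S}t_i$, and

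$$D_a({\bf x})=\det\big[x_r^kf_{as}(x_r)\big]\qquad(\text{rows } r;\ \text{columns } (s,k),\ 0\le k<\nu_{as}).$$

The bimultiplicative sign $\eta(\lambda,\lambda')=(-1)^{\sum_a\sum_{s>s'}\lambda_{as}\lambda'_{as'}}$ satisfies $\eta(\lambda,\lambda')\eta(\lambda',\lambda)=(-1)^{(\lambda,\lambda')}$. A *charged point* is a point $x_i$ together with a charge $\beta(i)\in\{\beta_{\bf s}\}$. To a finite set of charged points we attach the symmetric function

$$\varphi_\nu=\delta_{\nu,\sum_i\beta(i)}\prod_{i<j}\eta(\beta(i),\beta(j))\,(x_i-x_j)^{(\beta(i),\beta(j))}.\tag{3.1}$$

**Lemma 1.** *Let $A_j$ have $q_j$ neighbours in all, and let $B_a$ be joined to $A_{j(a)}$. Then*

$$F=C\prod_{j,r}w(x_{jr})\prod_j\Delta({\bf x}_j)^{2-q_j}\prod_{e=A_iA_j}\det\big[e^{c_ex_{ir}x_{js}}\big]\prod_aD_a({\bf x}_{j(a)}).\tag{3.2}$$

*Moreover, for any functions $f_{as}$ and any non-negative $\nu\in\Lambda$,*

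$$\Delta^{2-q}\prod_{a=1}^qD_a=\pm\sum_{{\bf s}(1),\dots,{\bf s}(n)}\varphi_\nu\ \prod_{i,a}f_{a\,s_a(i)}(x_i),\qquad\beta(i)=\beta_{{\bf s}(i)}.\tag{3.3}$$

**Lemma 2.** *For a tame tree there is a symmetric function $\Phi$ of finitely many points of $X$, entire in each of them, with two properties.*

*(i) On $np$ points, $\Phi\prod w$ is a non-zero multiple of $F$ if each level has $n$ points, and is zero otherwise.*

*(ii) Take any distinct points $x_i$, and commuting variables with $t_i^2=0$. Form the block matrices ${\bf L}=[L(x_i,x_j)]$ and ${\bf D}={\rm diag}(t_iE(x_i))$, the block row ${\bf a}=[a(x_j)]$ and the block column ${\bf b}=[b(x_i)]$. Then*

$$\Big(\sum_St^S\Phi(x_S)\Big)^{\ell}=C\,\det(1-{\bf LD})\,\det\big({\bf aD}(1-{\bf LD})^{-1}{\bf b}\big),\tag{3.4}$$

*where $C\ne0$ does not depend on the points or on their number.*

Now let the tree be wild, with $\kappa_j>2$. Give the observed neighbours of $A_j$ an order so large that the $q=q_j$ neighbours satisfy $\sum_a(1-1/d_a)>2$. Define $\Lambda$ and $\nu$ from these orders. Fix $m$ distinct complex charged points. For any finite set of further charged points $\xi_k$ with complex weights $t_k$, put

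$$\Psi(S)=\sum_It^I\,\varphi_\nu(x_S,\xi_I),\qquad S\subset\{1,\dots,m\}.\tag{3.5}$$

Let $\mathcal Y\subset\mathbb C^{2^m}$ be the Zariski closure of the set of all such vectors $\Psi$.

**Lemma 3.** *For almost all leaf couplings, and for all $n$ and $m$, one has $\dim\mathcal Y\le\Theta(n,m+n(p-1))+m+1$.*

**Lemma 4.** *There are $\gamma,C>0$ such that, for infinitely many integers $h$, one can choose $n\le m\le Ch^4$ and the $m$ charged points with $\dim\mathcal Y\ge e^{\gamma h}$.*

We use four known results.

**(A)** (Okada [10].) For a fork and even $n$, $\ D\tilde D/\Delta=\pm{\rm Pf}[\varepsilon(x_r,x_s)]$. This is an identity in the independent variables $x_r$, $f_s(x_r)$, $\tilde f_s(x_r)$.

**(B)** (Lattice vertex algebras [11].) Take a non-degenerate even lattice with cocycle $\eta$. Then (3.1) is the matrix element $\langle\nu|\prod_iY(e^{\beta(i)},x_i)|0\rangle$ of vertex operators. For the root lattice of $\mathfrak g$, the vertex algebra is the level one vacuum module of affine $\mathfrak g$. The $e^\beta$ of norm 2 are then root vectors, with $[e^\alpha,e^\beta]=\eta(\alpha,\beta)e^{\alpha+\beta}$ when $(\alpha,\beta)=-1$.

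**(C)** (Katz [12].) If $\Pi$ is a polynomial of degree $d\ge2$, the differential Galois group of $\Pi(d/dx)f=xf$ over $\mathbb C(x)$ is, up to scalars, $SL_d$ or $Sp_d$.

**(D)** (Kac [13]; see also [14].) If $\alpha$ is a root of negative norm of a symmetrizable Kac–Moody algebra, the root spaces of its positive multiples form a non-abelian free Lie algebra. Hence ${\rm mult}(h\alpha)\ge e^{\gamma h}$ for some $\gamma>0$ and infinitely many $h$.

**Proof of lemma 1.** By [2], each matrix contributes $\Delta^2$. Each edge contributes a determinant of exponentials, divided by the two Vandermonde determinants at its ends. Integrating over the eigenvalues of $B_a$ then gives the determinant of the transforms $\int g(y)e^{-U_a(y)+c_ax_ry}dy$ of $g=1,y,\dots,y^{n-1}$.

By integration by parts, multiplying a transform by $c_ax$ replaces $g$ by $U_a'g-g'$. This raises the degree by exactly $d_a$. So the $x^kf_{as}$ with $k<\nu_{as}$ are transforms of polynomials of degrees $0,\dots,n-1$, each degree occurring once. This gives (3.2).

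Laplace's expansion gives

$$D_a=\pm\sum(-1)^{\#\{i<j:\ s(i)>s(j)\}}\prod_if_{a\,s(i)}(x_i)\prod_{i<j,\ s(i)=s(j)}(x_i-x_j),$$

where the sum is over sequences in which each $s$ occurs $\nu_{as}$ times. Multiply over $a$ and use $(\beta_{\bf s},\beta_{{\bf s}'})=\#\{a:s_a=s'_a\}+2-q$. The result is (3.3). ∎

**Proof of lemma 2, case I.** By (3.2), $F/\prod w$ is proportional to the product of the determinants $\det[\omega]$ between consecutive levels and of one factor for each end. That factor is $\Delta$, $D_a$ or $D\tilde D/\Delta$. In each case it is, up to sign, the Pfaffian of $[\varepsilon(x_r,x_s)]$ bordered by the $g(x_r)$.

This is clear when $\varepsilon=0$, and it is (A) for a fork with $n$ even. For $n$ odd, apply (A) to $n+1$ points with $(f_1,f_2)=(\tilde f_1,\tilde f_2)=(0,1)$ at the last one. Multiply by $x_{n+1}$ and let $x_{n+1}\to\infty$.

The block matrix ${\bf A}=[J^{-1}L(x_i,x_j)]$ is antisymmetric. Define

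$$\Phi(x_S)={\rm Pf}\begin{pmatrix}{\bf A}_{SS}&-{\bf a}_S^T\\{\bf a}_S&0\end{pmatrix}.$$

Each point carries two indices. The first is linked only to the previous level or to the end $-$, and the second only to the next level or to the end $+$. The Pfaffian therefore splits into the two end factors and the determinants between levels. It vanishes unless all levels have the same number of points. This proves (i).

Let ${\bf J}={\rm diag}(J,\dots,J)$, and take for the moment numbers $t_i=\tau_i^2$. Expanding in the entries of ${\bf J}$ gives

$$\sum_St^S\Phi(x_S)={\rm Pf}\begin{pmatrix}{\bf J}+\tau{\bf A}\tau&-\tau{\bf a}^T\\{\bf a}\tau&0\end{pmatrix}.$$

Square this, conjugate by ${\rm diag}(\tau,1)$, and multiply the first block row by ${\bf J}^{-1}=-{\bf J}$. We obtain

$$\det\begin{pmatrix}1-{\bf LD}&{\bf b}\\{\bf aD}&0\end{pmatrix},$$

and its Schur complement gives (3.4).

**Case II.** Work in the level one module $\mathcal F$ of (B), and regard $E(x)$ as an element of $\mathfrak g$. Define

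$$\Phi(x_S)=\langle\nu|\prod_{i\in S}Y(E(x_i),x_i)|0\rangle .$$

Suppose first that $\kappa_1<2$. If $\beta_{\bf s}$ has $s_a=k$, then $\eta(\alpha_{ak},\beta_{\bf s})=-1$. So the choice $e_0=e^{\alpha_0}$, $e_{ak}=-e^{\alpha_{ak}}$ gives $e_{\bf s}=e^{\beta_{\bf s}}$, and $\Phi$ is the sum in (3.3). Other choices of root vectors multiply each term by a non-zero constant that depends only on $\sum\beta(i)\in\Lambda$.

If $\kappa_1=2$, pull back to $\Lambda$ the cocycle of $\Lambda/\mathbb Z\delta$. It has the same commutator as $\eta$, so it differs from $\eta$ by a coboundary. This again produces only such a constant. Thus $\Phi$ on $k$ points is a non-zero multiple of (3.3) for the unique $\nu'\in\nu+\mathbb Z\delta$ with $|\nu'|=k$. It is zero if there is no such non-negative $\nu'$.

In both situations $\Phi$ is entire, since $\Delta$ divides each $D_a$. Property (i) follows from (3.2).

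For (ii) we compare two unitary modules of level $\ell$. The first is $\mathcal F^{\otimes\ell}$. Since $t_i^2=0$, the left side of (3.4) is the matrix element of $\prod_i[1+t_iY(E(x_i),x_i)]$ between $\langle\nu|^{\otimes\ell}$ and the vacuum.

The second is the Fock space of $N$ pairs of free fermions [15], with contractions $\langle\psi_i(x)\psi_k^*(y)\rangle=\delta_{ik}/(x-y)$ and currents $:\!\psi^*\rho(e)\psi\!:$.

By unitarity, the vacuum generates the same irreducible module in both spaces. That module contains a vector of weight $\ell\nu$ and degree $\ell(\nu,\nu)/2$, because this affine weight is a Weyl translate of the highest weight [13].

In each of the two spaces this weight space is a line. In $\mathcal F^{\otimes\ell}$, charges with $\sum\lambda_k=\ell\nu$ satisfy $\sum(\lambda_k,\lambda_k)\ge\ell(\nu,\nu)$, with equality only if every $\lambda_k=\nu$. For the fermions, charges with $\sum n_i\mu_i=\ell\nu$ satisfy

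$$\sum_in_i(\nu,\mu_i)=\ell(\nu,\nu)=\sum_i(\nu,\mu_i)^2 .$$

By Cauchy–Schwarz their degree is at least $\ell(\nu,\nu)/2$, with equality only for the ground state with $n_i=(\nu,\mu_i)$.

The left side of (3.4) is therefore a fixed non-zero multiple of the fermionic matrix element between this ground state and the vacuum. The ground state covector is $\langle0|$ times $|(\nu,\mu_i)|$ modes of $\psi_i$ or of $\psi_i^*$, according to the sign of $(\nu,\mu_i)$. Their contractions with the fields at $x$ are the powers $x^k$, $0\le k<|(\nu,\mu_i)|$. They thus correspond to the rows of $a$ and the columns of $b$.

Apply Wick's theorem. The closed loops give $\exp[-\sum_k{\rm Tr}({\bf LD})^k/k]=\det(1-{\bf LD})$. The open paths join rows of $a$ to columns of $b$, and give $\pm\det\big(\sum_k{\bf aD}({\bf LD})^k{\bf b}\big)$. Terms that use a point twice vanish because $t_i^2=0$. This is (3.4). ∎

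**Proof of lemma 3.** Take $m$ points on level $j$ and $n$ generic points on each other level, and keep only the correlation functions that contain all of the latter. By (3.2), up to a non-zero factor independent of $S$, they are

$$\frac{\prod_{i\in S}w(x_i)}{(n-|S|)!}\int\Big(\Delta^{2-q}\prod_aD_a\Big)(x_S,\xi)\prod_k w(\xi_k)\,d\xi_k.\tag{3.6}$$

Here $D_a=\det[e^{cx_ry_s}]$ for an observed neighbour with eigenvalues $y_s$. Multiply (3.6) by $z_0\prod_{i\in S}z_i$ with arbitrary complex $z_0,\dots,z_m$, and let $\mathcal V$ be the Zariski closure of all vectors so obtained. Its dimension is at most $\Theta(n,m+n(p-1))+m+1$. We show in three steps that $\mathcal V$ contains every vector (3.5).

*Step 1.* Take $V_j(\xi)=H\prod_k(\xi-\xi_k)^2+v(\xi)$, with distinct real $\xi_k$ and a real interpolation polynomial $v$, and let $H\to\infty$. By Laplace's method, $\sqrt H\,w\,d\xi$ tends to $\sum_kt_k\delta_{\xi_k}$, with any prescribed $t_k>0$. The $z_i$ absorb the factors $w(x_i)$ and the powers of $H$. The integrand of (3.6) vanishes at coinciding points, so $\mathcal V$ contains

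$$S\mapsto\sum_{|I|=n-|S|}t^I\Big(\Delta^{2-q}\prod_aD_a\Big)(x_S,\xi_I).\tag{3.7}$$

The restriction $Z\ne0$ causes no difficulty. For potentials $V_i$ of a fixed large degree, (1.2) holds and $Z$ is analytic in their coefficients. It is not identically zero, as one sees by concentrating each weight on $n$ generic points in the same way. So the potentials with $Z\ne0$ are dense.

*Step 2.* For each observed neighbour, let the $y_s$ merge into $d_a$ clusters of sizes $\nu_{as}$, and divide by the Vandermonde determinants of the clusters. Then its determinant takes the form $D_a$, with $f_{as}(x)=e^{b_{as}x}$ and freely chosen real $b_{as}$.

*Step 3.* For almost all $c_a$ and $b_{as}$, the functions $x$ and $f_{as}(x)$ are algebraically independent. We use the standard differential Galois theory of [16].

For a leaf, the $f_{as}$ are multiples of the successive derivatives of a non-zero solution of $U_a'(c_a^{-1}d/dx)f=c_axf$. By (C), its group $G_a$ is, up to scalars, a group $G_a'=SL$ or $Sp$. The formal solutions at infinity have $d_a$ distinct exponents, which are polynomials in $(c_ax)^{1/d_a}$ without constant term. So the exponential torus $T_a\subset G_a$ is not scalar. Each $e^{b_{as}x}$ solves a first order equation whose group $\mathbb C^*$ is its exponential torus.

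A non-trivial integer relation among the exponents of different equations confines $(c_a,b_{as})$ to a null set, and there are countably many possible relations. Outside these null sets, the group $G$ of the direct sum contains the product of the exponential tori.

Since $G$ projects onto $G_a$, the subgroup $G\cap G_a$ is normal in $G_a$. It contains $T_a$, and hence it contains $G_a'$. So $G$ contains the product of the $G_a'$ and of the factors $\mathbb C^*$. Each factor is transitive on non-zero vectors, so our tuple of solutions has an open orbit. The dimension of that orbit is the transcendence degree of the $f_{as}$ over $\mathbb C(x)$, which proves the independence.

It follows that the points $(x,(f_{as}(x)))$, with $x$ real, are Zariski dense. The vector (3.7) is rational in these data at each point and polynomial in the $t_k$. So it stays in $\mathcal V$ when the positions, the weights and the values of the $f_{as}$ are arbitrary complex numbers, the positions being distinct. At a point that is to have charge $\beta_{\bf s}$, set $f_{as}=1$ for $s=s_a$ and $f_{as}=0$ otherwise. By (3.3) we obtain $\pm\Psi$. ∎

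**Proof of lemma 4.** Let $d_*$ be the least common multiple of the $d_a$, and let $\alpha\in\Lambda$ have entries $d_*/d_a$. Then

$$(\alpha,\alpha_{ak})=0,\qquad(\alpha,\alpha_0)=d_*\Big[2-\sum_a(1-1/d_a)\Big]<0.$$

The form is positive definite on $|\lambda|=0$, so it is non-degenerate on $\Lambda$, and (B) applies. The coordinates of $\alpha$ in the basis $\alpha_0,\alpha_{ak}$ are positive. By [13, Theorem 5.4], $\alpha$ is therefore a root of the Kac–Moody algebra $\mathfrak k$ of the star, and its norm is negative. Put $\Gamma=h\alpha$ and $r=1-(\Gamma,\Gamma)/2=O(h^2)$.

*Step 1: a large space of fields.* Let $\mathcal U$ be spanned by the vectors of charge $\Gamma$ that arise by applying zero modes of the fields $Y(e^{\beta_{\bf s}},z)$ repeatedly to one $e^{\beta_{{\bf s}'}}$. We claim that $\dim\mathcal U\ge{\rm mult}(\Gamma)$.

The zero modes of $e^{\pm\alpha_0}$, of $e^{\pm\alpha_{ak}}$ and of the Heisenberg fields satisfy the Chevalley relations up to normalization, and the Cartan subalgebra acts faithfully. So the Lie algebra they generate maps onto $\mathfrak k$.

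The span of the zero modes of the $e^{\beta_{\bf s}}$ contains that of $e^{\alpha_0}$ and is stable under brackets with those of the $e^{\alpha_{ak}}$. It therefore generates all root spaces of $\mathfrak k$ with $|\lambda|>0$. Finally, for a zero mode $X_0$,

$$[X_0,Y(v,z)]=Y(X_0v,z).\tag{3.8}$$

Thus the zero modes of the vectors of $\mathcal U$ map onto $\mathfrak k_\Gamma$, which proves the claim.

*Step 2: these fields give tangent vectors.* Write $|S\rangle=\prod_{i\in S}Y(e^{\beta(i)},x_i)|0\rangle$. In (3.5), place points of one charge $\beta$ densely on a circle enclosing the $x_i$, with weights $t\,\xi^kd\xi/2\pi i$. Two equal charges contribute a factor $(\xi-\xi')^2$, so omitting repeated points changes nothing. The Riemann sums therefore converge to an insertion of $\exp(tX)$, where $X$ is the $k$-th mode of $Y(e^\beta,z)$. With several concentric circles we find that $\mathcal Y$ contains

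$$S\mapsto\langle\nu|\,e^{t_1X_1}\cdots e^{t_kX_k}|S\rangle\tag{3.9}$$

for all such modes $X_1,\dots,X_k$.

Fix a finite set of modes. The covectors $\langle\nu|X_1\cdots X_k$ with $k>n$ vanish on every $|S\rangle$. Modulo these, the covectors span a finite-dimensional space on which the modes act nilpotently. The exponentials generate a connected algebraic group, whose Lie algebra contains all iterated commutators of the modes. So $\dim\mathcal Y$ is at least the rank of $X\mapsto(\langle\nu|X|S\rangle)_S$ on these commutators.

By (3.8), if the finite set is large enough, the commutators include any prescribed finite number of modes of the fields $Y(v,z)$, $v\in\mathcal U$. The value at $z$ of a convergent Laurent series in $\mathbb C^{2^m}$ lies in the span of finitely many of its coefficients. Hence, for any fixed $z$ with $|z|>\max|x_i|$,

$$\dim\mathcal Y\ \ge\ {\rm rank}\Big(v\in\mathcal U\ \mapsto\ \big(\langle\nu|Y(v,z)|S\rangle\big)_S\Big).\tag{3.10}$$

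*Step 3: the map in (3.10) can be made injective.* Each $v\in\mathcal U$ has conformal weight 1. It is therefore $e^\Gamma$ times a polynomial $\Pi_v$ of weighted degree $r$ in the creation operators. We view $\Pi_v$ as a polynomial in $r$ vectors $\pi_1,\dots,\pi_r\in\Lambda\otimes\mathbb C$, where $\pi_k$ has weight $k$.

Creation operators kill $\langle\nu|$, and $|S\rangle$ is an eigenvector of the annihilation operators. With $y_i=1/(z-x_i)$, this gives

$$\langle\nu|Y(v,z)|S\rangle=\langle\nu|Y(e^\Gamma,z)|S\rangle\ \Pi_v(\pi_1,\dots,\pi_r),\qquad \pi_k=(-1)^{k-1}\sum_{i\in S}\beta(i)\,y_i^k.\tag{3.11}$$

The first factor is non-zero if $\sum_{i\in S}\beta(i)=\nu-\Gamma$.

The $\beta_{\bf s}$ with at most one $s_a\neq1$ form a basis $\mathcal B$ of $\Lambda$. Since $\nu_{as}\ge\lfloor n/d_a\rfloor$, we can choose $n=O(h^2)$, with $n\ge2|\Gamma|$, so that $\nu-\Gamma-r\sum_{\beta\in\mathcal B}\beta$ has non-negative entries. Every non-negative array is a sum of vectors $\beta_{\bf s}$. So $\nu-\Gamma$ is a sum of $n'=n-|\Gamma|$ charges, among which each element of $\mathcal B$ occurs at least $r$ times.

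The first $r$ power sums of $r$ variables take arbitrary values. For $v\neq0$, it follows that $\Pi_v$ in (3.11) is a non-zero polynomial in the corresponding $n'$ variables $y_i$, of degree at most $r$.

Give each of the $n'$ charges $r+1$ possible positions, all distinct. This makes $m=n'(r+1)$ charged points, and $n\le m=O(h^4)$. A non-zero polynomial of degree at most $r$ cannot vanish on a product grid of side $r+1$. So (3.11) is non-zero for some $S$ that selects one position for each charge.

Thus $\dim\mathcal Y\ge\dim\mathcal U\ge{\rm mult}(h\alpha)$, and (D) finishes the proof. ∎

**Proof of theorem 1.** We first check that the integrals exist. In case II, a symmetric function with at most simple poles on $\xi_i=\xi_j$ has no poles there, since its product with $\Delta$ is antisymmetric. The only possible double pole occurs for $k=2$ in (2.8). That term vanishes, because $(\beta_{\bf s},\beta_{{\bf s}'})\ge-1$ implies ${\rm tr}\,E(x)E(y)=0$.

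In both cases, the maximum principle bounds an entire quotient by differences in terms of its numerator, at arguments shifted by bounded complex amounts. Such a shift multiplies the integrand of (2.2) by at most $e^{C|y|}$. Absolute convergence then follows from (1.2).

Write the right side of (3.4) as $Ce^{-\hat T}\det\hat M$, with

$$\hat T=\sum_k\frac1k{\rm Tr}({\bf LD})^k,\qquad \hat M=\sum_k{\bf aD}({\bf LD})^k{\bf b}.$$

Each object in (3.4) now has the form $\sum_St^S\phi(x_S)$ with $\phi$ symmetric. Multiplying two such sums convolves the functions $\phi$ over subsets. Fix $x_1,\dots,x_m$ and apply the map

$$\phi\ \mapsto\ \sum_{S\subset\{1,\dots,m\}}\ \prod_{i\in S}t_i\,u\,w(x_i)\ \sum_{k\ge0}\frac1{k!}\int\phi(x_S,\xi_1,\dots,\xi_k)\prod_i d\mu(\xi_i).$$

This map turns convolutions into products. Call $\Xi(u;t)$ the image of $\Phi$. Indenting the path does not change it, since $\Phi$ is entire.

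Redefine ${\bf D}={\rm diag}(t_iu\,w(x_i)E(x_i))$, and let ${\bf G},{\bf P},{\bf Q},{\bf K}$ be the block matrices at the points $x_i$. Cut each loop and each path at these points. We find that $e^{-\hat T}$ is mapped to $e^{-T}\det(1-{\bf GD})$, and that $\hat M$ is mapped to $M+{\bf PD}(1-{\bf GD})^{-1}{\bf Q}$.

At $t=0$ this gives $\Xi(u;0)^\ell=Ce^{-T}\det M$, so we take for $\Xi$ a constant multiple of $\Xi(u;0)$. By (i) and $Z\neq0$, its coefficient of $u^{np}$ is non-zero. In particular $M$ is invertible over the Laurent series in $u$. Therefore

$$\Big(\frac{\Xi(u;t)}{\Xi(u;0)}\Big)^{\ell}=\det(1-{\bf GD})\,\det\big(1+{\bf Q}M^{-1}{\bf PD}(1-{\bf GD})^{-1}\big)=\det(1+t{\bf K}).$$

The $t_i$ are nilpotent, so the $\ell$-th root with constant term 1 is unique. It equals $\exp[\ell^{-1}{\rm Tr}\log(1+t{\bf K})]$, whose coefficient of $t_1\cdots t_m$ is ${\rm Det}_\ell[K(x_i,x_j)]$. On the other hand, (i) and (1.3) give

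$$[u^{np}\,t_1\cdots t_m]\ \Xi(u;t)=R(x_1,\dots,x_m)\ [u^{np}]\ \Xi(u;0).$$

This proves (2.10).

In case I with at most one fork, a path can turn round at most once. In case II with $\kappa_1<2$, each $E$ raises by one the grading of $\rho$ defined by $|\cdot|$. So in these cases (2.7) terminates and $T=0$. Also $\Phi$ vanishes unless it has exactly $np$ arguments. Then $\Xi$ and $\det M$ are monomials, and (2.11) follows. ∎

**Proof of theorem 2.** For a tame tree, $\det M$ vanishes at $u=0$ to order at most $\ell np$. So the pole of $K$ has at most this order. Formula (2.10) then expresses all the $R(x_S)$ rationally through $O(nm)$ Laurent coefficients of each of the $N^2m^2$ entries of ${\bf K}$, and $np+1$ or at most $O(nm)$ coefficients of $\Xi$. Hence $\Theta\le Cnm^3$.

For a wild tree, lemmas 3 and 4 give $\Theta(n,m+n(p-1))\ge e^{\gamma h}-Ch^4-1$, with $n\le m\le Ch^4$, for infinitely many $h$. This is (2.12), after decreasing $\gamma$. ∎

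## 4. Conclusion

The condition $\kappa_j\le2$ decides whether the eigenvalue correlations of a tree of matrices can be built algebraically from a kernel of polynomial size. The determinant of Eynard and Mehta corresponds to the Dynkin type $A$. Forks give Pfaffians, and six exceptional stars give the determinants ${\rm Det}_6$, ${\rm Det}_{12}$ and ${\rm Det}_{60}$. For all other trees, the growth of the root multiplicities of an indefinite Kac–Moody algebra prevents any such formula.

Theorem 2 concerns formulas valid for all potentials $V_j$. It does not exclude formulas for special ones, such as Gaussians. Graphs with closed paths, apart from those that reduce to trees by Gaussian integration, remain open.

## References

1. F.J. Dyson, Correlations between eigenvalues of a random matrix, Comm. Math. Phys. 19 (1970) 235–250.
2. Harish-Chandra, Amer. J. Math. 79 (1957) 87–120; C. Itzykson and J.-B. Zuber, J. Math. Phys. 21 (1980) 411–421.
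3. B. Eynard and M.L. Mehta, Matrices coupled in a chain. I. Eigenvalue correlations, J. Phys. A 31 (1998) 4449–4456, cond-mat/9710230.
4. A. Borodin and E.M. Rains, Eynard–Mehta theorem, Schur process, and their Pfaffian analogs, J. Stat. Phys. 121 (2005) 291–317.
5. V.A. Kazakov, Nucl. Phys. B Proc. Suppl. 4 (1988) 93–97; J.-M. Daul, hep-th/9502014; B. Eynard and G. Bonnet, Phys. Lett. B 463 (1999) 273.
6. A. Figalli and A. Guionnet, Universality in several-matrix models via approximate transport maps, Acta Math. 217 (2016) 81–176.
7. I.K. Kostov, hep-th/9208053; S. Kharchev, A. Marshakov, A. Mironov, A. Morozov and S. Pakuliak, Nucl. Phys. B 404 (1993) 717–750.
8. I.B. Frenkel and Y. Zhu, Duke Math. J. 66 (1992) 123–168; M. Bertola, B. Dubrovin and D. Yang, arXiv:1610.07534; M. Cafasso and C.-Z. Wu, arXiv:1404.5149.
9. K. Kalorkoti, A lower bound for the formula size of rational functions, SIAM J. Comput. 14 (1985) 678–687.
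10. S. Okada, J. Algebra 205 (1998) 337–367, Theorem 4.7; see also M. Ishikawa, S. Okada, H. Tagawa and J. Zeng, math/0411280, Theorem 1.1(b).
11. I.B. Frenkel and V.G. Kac, Invent. Math. 62 (1980) 23–66; V.G. Kac, *Vertex Algebras for Beginners*, 2nd ed., AMS, 1998, chapter 5.
12. N.M. Katz, On the calculation of some differential Galois groups, Invent. Math. 87 (1987) 13–61, section 4.2.
13. V.G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990, Theorem 5.4, Corollary 11.12 and chapter 12.
14. L. Carbone, T. Coelho, S.H. Murray, F. Thurman and S. Zhu, Growth of root multiplicities along imaginary root strings in Kac–Moody algebras, arXiv:2403.01687.
15. P. Goddard and D. Olive, Kac–Moody and Virasoro algebras in relation to quantum physics, Int. J. Mod. Phys. A 1 (1986) 303–414.
16. M. van der Put and M.F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003, chapters 1 and 3.
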